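\documentclass[runningheads,10pt]{llncs}
\usepackage{amsmath,amssymb}
\newtheorem{clm}{Claim}
\newcommand{\asm}{{\sc ASM}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Bin}{\mathrm{Bin}}

\begin{document}
\title{The Price of a Larger Matching:\\ Almost Stable Marriage in Random Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Almost Stable Marriage in Random Markets}
\institute{}
\maketitle

\begin{abstract}
When preference lists are incomplete, matching more agents than a stable matching does requires blocking edges. In the worst case, the number required is hard to compute and hard to approximate, even by parameterized algorithms. We determine it asymptotically in the standard random market, with $n$ agents on each side and lists of average length $d$, for all $d$ from a large constant up to $(1-\varepsilon)\ln^2 n$. A stable matching falls short of a maximum matching by about $\tau=ne^{-\sqrt d}$ couples. We prove that gaining $t$ couples costs $2t+O(\tau d^{-1/12})$ blocking edges. Thus, on the scale of $\tau$, one blocking edge buys exactly one more matched agent, and the most stable maximum matching has about $2ne^{-\sqrt d}$ blocking edges. A deterministic polynomial-time algorithm attains the whole trade-off while changing only an $e^{-\sqrt d/2}$ fraction of the stable matching. We also determine the trade-off when the sides differ in size by $O(\tau)$, in which case it is no longer linear.
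\end{abstract}

\section{Introduction}

A clearinghouse that assigns doctors to hospitals, or children to schools, wants to place as many applicants as it can. It also wants to avoid \emph{blocking edges}, that is, mutually acceptable pairs who would both rather be together than keep their assignments. Gale and Shapley~\cite{GS62} showed that a matching without blocking edges, called \emph{stable}, always exists. By the Rural Hospitals Theorem, however, all stable matchings leave the same agents single~\cite{GS85}. The two goals therefore conflict, and the designer needs to know the rate at which one can be exchanged for the other.

Bir\'o, Manlove and Mittal~\cite{BMM10} studied the extreme case, in which one seeks a maximum matching with the fewest blocking edges. Gupta, Jain, Roy, Saurabh and Zehavi~\cite{GJRSZ20} formulated the full trade-off.

\medskip\noindent\fbox{\begin{minipage}{.96\textwidth}
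{\sc Almost Stable Marriage} (\asm)\\
{\bf Input:} A bipartite graph with strict preference lists, and integers $k,t\ge0$.\\
{\bf Question:} Can one gain $t$ couples over a stable matching at the cost of at most $k$ blocking edges?
\end{minipage}}\medskip

\noindent In their local search variant, the solution must also differ from a given stable matching in at most $q$ edges.

The worst case is discouraging. \asm\ is W[1]-hard with respect to $k+t$ for lists of length four~\cite{GJRSZ20}. For maximum matchings, the least $k$ is NP-hard to approximate within $n^{1-\varepsilon}$ for lists of length three~\cite{HIM09}, and W[1]-hard to approximate within any computable function of $k$~\cite{CRS25}. These results do not say what the exchange rate is in an ordinary market. Gupta et al.\ close by asking which values of $k$ and $q$ give the best trade-off in practice. We answer the corresponding question about $k$ in the standard probabilistic model of a market with short lists, and show that a small $q$ suffices.

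Our \emph{random market} $G$ has $n+h$ men and $n$ women. Each man--woman pair is an edge independently with probability $d/n$, and the agents rank their neighbors uniformly and independently at random. Put $\tau=ne^{-\sqrt d}$. Throughout the paper, $\varepsilon>0$ and $C\ge0$ are fixed, $d_0$ is a sufficiently large constant, and
\[
 d_0\le d\le(1-\varepsilon)\ln^2n,\qquad 0\le h\le C\tau .
\]
The upper limit on $d$ is natural: for $d\ge(1+\varepsilon)\ln^2 n$ the stable matchings of the balanced market are perfect~\cite{PS24}, and there is nothing to trade. An event holds \emph{with high probability} (w.h.p.) if its probability tends to $1$ as $n\to\infty$.

\begin{theorem}\label{thm:main}
Let $h=0$. W.h.p., a maximum matching has $T=\tau+O(\tau d^{-1/2})$ more edges than a stable matching, and for every $0\le t\le T$ the least number of blocking edges needed to gain $t$ couples is
\[ 2t+O(\tau d^{-1/12}). \]
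In particular, the least number of blocking edges of a maximum matching is $(2+O(d^{-1/12}))\,ne^{-\sqrt d}$.
\end{theorem}

We derive Theorem~\ref{thm:main} from two results that allow imbalance. For $u\ge0$, let
\[
 \varphi(u)=\min\{k_1+k_2:\ k_1,k_2\ge0,\ (u+h+k_1)(u+k_2)\ge\tau^2\}.
\]
Explicitly, $\varphi(u)=2\tau-2u-h$ if $u+h\le\tau$, and $\varphi(u)=\max\{0,\ \tau^2/(u+h)-u\}$ otherwise.

\begin{theorem}\label{thm:lower}
W.h.p., for every $u$, every matching that leaves at most $u$ women single has at least $\varphi(u)-O(\tau d^{-1/4})$ blocking edges.
\end{theorem}

An elementary argument with alternating paths gives $k\ge t$ in every instance, and a path with three edges shows that one blocking edge can buy a whole couple. Theorem~\ref{thm:lower} says that in a balanced random market this cannot be done on the scale of $\tau$, however the blocking edges are chosen.

To prove it, we compare an arbitrary matching $\eta$ with the stable matchings of a sequence of submarkets of increasing imbalance. In each of these, the numbers of single men and single women have product about $\tau^2$. We find two nearby members of the sequence such that few men prefer $\eta$ to the first and few women prefer $\eta$ to the second. Almost every single man of the first whom $\eta$ matches must then have a blocking edge of his own close by. The same holds for the single women of the second. Finally, almost no edge is close to singles of both kinds.

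\begin{theorem}\label{thm:alg}
There is a deterministic polynomial-time algorithm for which the following holds w.h.p. Given $G$, $d$, and any $u$ such that some matching leaves at most $u$ women single, it returns such a matching $\eta$ with at most $\varphi(u)+O(\tau d^{-1/12})$ blocking edges. If $h=0$, it can start from any stable matching $\mu$, and then $|\mu\triangle\eta|\le ne^{-\sqrt d/2}$.
\end{theorem}

In particular, the problem of Bir\'o et al.\ can be approximated within $1+O(d^{-1/12})$ on almost all of these markets. The algorithm lets a single man break up one couple and a single woman another. The first break starts a chain of displaced men, and the second a chain of displaced women. We arrange that the two chains meet. This gives an augmenting path on which, as a rule, only the two broken couples block.

\smallskip\noindent{\bf Related Work:}
The size of a stable matching in random markets with short lists was studied by Kanoria, Min and Qian~\cite{KMQ}, Potukuchi and Singh~\cite{PS24}, and Pittel~\cite{Pit24}. Aguiar and Hong~\cite{AH26} compare it with the size of a maximum matching. The scale $ne^{-\sqrt d}$ comes from this literature. Our range $h=O(\tau)$ is the one that~\cite{KMQ} associates with weak competition, where the imbalance is at most of the order of the number of singles on the short side. These papers do not ask how many blocking edges it takes to close the gap. Relaxed stability has been examined experimentally in~\cite{BG25,GM26}, and Pittel~\cite{Pit17} gave an upper bound on the number of blocking pairs needed in random roommates instances. We know of no earlier determination of the optimum of \asm\ in a random model.

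Several of our tools are borrowed. We start from Knuth's integral formula~\cite{Knu76}, which Pittel~\cite{Pit24} adapted to this model. The product relation between the two sides is a relative of Pittel's law of hyperbola~\cite{Pit92}, and integrals over pairs of matchings were used by Lennon and Pittel~\cite{LP09}. Transferring very unlikely events from a planted model is a technique of Achlioptas and Coja-Oghlan~\cite{ACO08}. Our chains are the rejection chains of~\cite{MW71} and the vacancy chains of~\cite{BRR97}. The last phase of the algorithm uses short augmenting paths in expanders, as in Motwani~\cite{Mot94}.

\section{Preliminaries}

\emph{Asymptotics.} Implicit constants may depend on $C$ and $\varepsilon$. Inequalities are claimed for $d\ge d_0$ and large $n$. We omit roundings that do not affect the argument.

\smallskip\noindent\emph{The Poisson market.} Define $s>0$ by $s^2=d/(1-d/n)$. From now on $\tau$ denotes $ne^{-s}$; this changes it by a negligible factor $1+O(d^{3/2}/n)$. Note that $\tau\ge n^{\varepsilon/3}$. We write $\delta=s^{-1/2}$.

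For every man--woman pair, take an independent Poisson process of intensity $1/n$ on $[0,s]^2$. Each point $(a,b)$ is an edge of that pair, with \emph{labels} $a$ and $b$. Men prefer edges with smaller $a$, and women prefer edges with smaller $b$. With probability at least $e^{-s^4}$ there are no parallel edges, and conditioned on this event we obtain exactly the random market.

An event holds \emph{with overwhelming probability} (w.o.p.) if the probability that it fails while all labels are at least $n^{-2}$ is $\exp(-n^{\Omega(1)})$. Polynomially many such events hold simultaneously w.o.p. In the random market all labels are w.h.p.\ at least $n^{-2}$, and $s^4=O(\ln^4n)$. Hence \emph{whatever holds w.o.p.\ in the Poisson market holds w.h.p.\ in the random market}. Until Section~\ref{sec:complete}, $G$ is the Poisson market.

\smallskip\noindent\emph{Thresholds.} A \emph{submarket} is a market $H=G-S$, where $S$ is a fixed set of $O(\tau)$ agents from one side. Its \emph{imbalance} is its number of men minus its number of women. Let $\mu$ be a matching of $H$. We call its edges \emph{couples}, and write $\mu(v)$ for the partner of $v$. The \emph{threshold} $a_m$ of a man $m$ is the label $a$ of his edge in $\mu$, or $s$ if he is single. The threshold $b_w$ of a woman is defined likewise. We put $A=\sum_m a_m$ and $B=\sum_w b_w$, and let $U_1$ and $U_2$ be the numbers of single men and women.

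An edge $mw$ with labels $(a,b)$ blocks $\mu$ if and only if $a<a_m$ and $b<b_w$. So if $\mu$ is stable, each other edge of $H$ is of one of three kinds:
\begin{itemize}
\item \emph{forward}: $a>a_m$ and $b<b_w$, so only the woman wants it;
\item \emph{backward}: $a<a_m$ and $b>b_w$, so only the man wants it;
\item \emph{neutral}: $a>a_m$ and $b>b_w$.
\end{itemize}
We order the forward edges of a man, and the backward edges of a woman, from best to worst for that agent. The usual proofs of the following facts also apply with parallel edges.

\begin{proposition}[\cite{GS62,GS85}]\label{prop:da}
The man-proposing algorithm returns the man-optimal stable matching. In it, each man proposes exactly along the edges that are at least as good for him as his outcome. If men are removed or women are added, the outcome of every remaining man weakly improves.
\end{proposition}

\noindent\emph{Planting.} Let $\mu$ be a matching, with labels, on the agents of $H$. The \emph{planted law} $\PP_\mu$ is obtained from the Poisson market by deleting, for all $m,w\in H$, the points of the pair $mw$ in $[0,a_m)\times[0,b_w)$, and then adding the edges of $\mu$. The deleted region has measure $AB/n$.

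We use the multivariate Mecke formula~\cite[Theorem 4.4]{LP17}. It states that the expected number of tuples of distinct Poisson points with a given property is the integral, against the intensity, of the probability that the property holds once the tuple is added to the process. Thus the expected number of stable matchings $\mu$ of $H$ for which $(\mu,G)$ has a property $\mathcal B$ is
\begin{equation}\label{eq:mecke}
 \int\PP_\mu(\mathcal B)\,d\nu(\mu).
\end{equation}
Here the measure $\nu$ gives each choice of $r$ disjoint pairs the density $n^{-r}e^{-AB/n}$ on its $2r$ labels. We restrict $\nu$ to labels at least $n^{-2}$.

\section{Stable Matchings in a Random Market}

For real $g$, let $\lambda_1(g)$ and $\lambda_2(g)$ be the positive numbers with $\lambda_1-\lambda_2=g$ and $\lambda_1\lambda_2=\tau^2$. Note that $\lambda_2'=-\lambda_2/(\lambda_1+\lambda_2)$. A matching of a submarket of imbalance $g$ is \emph{typical} if the following hold, with suitable implicit constants. Here $(a_i,b_i)$ denotes the labels of couple $i$.
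\begin{description}
\item[(T1)] $U_1=\lambda_1(g)+O(\tau/s)$ and $U_2=\lambda_2(g)+O(\tau/s)$.
\item[(T2)] $A=\frac ns\ln\frac n{\lambda_2(g)}+O(n/s^2)$ and $B=\frac ns\ln\frac n{\lambda_1(g)}+O(n/s^2)$. In particular, $A$ and $B$ are $n(1+O(1/s))$.
\item[(T3)] $\sum_i(e^{0.7a_i}+e^{0.7b_i})\le10n$, and at least $n/25$ couples have both labels in $[1,2]$.
\end{description}

\begin{lemma}\label{lem:first}
For every submarket, $\nu$ has total mass at most $n^3$, and the matchings that are not typical have mass $\exp(-n^{\Omega(1)})$.
\end{lemma}

\begin{proof}
Let the sides have sizes $n_1,n_2=n+O(\tau)$. The empty matching has negligible mass. Let $\Gamma$ be the set of powers of $1+1/n$ in $[n^{-4},n^4]$, so that $|\Gamma|=O(n\ln n)$.

Consider a matching with $r\ge1$ couples. Choose $x\in\Gamma$ within a factor $1+1/n$ of $\sqrt{rB/(nA)}$, and put $y=r/(nx)$. Then $xA+yB\le2\sqrt{rAB/n}+1$. Hence
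\[
 e^{-AB/n}\le e^{1+r-xA-yB}\,D,\qquad\text{where } D=\exp\bigl(-(\sqrt{AB/n}-\sqrt r)^2\bigr).
\]
There are $r!\binom{n_1}r\binom{n_2}r$ choices of pairs, and $r!\,e^r(nxy)^{-r}=r!\,e^rr^{-r}\le e\sqrt n$. Moreover, $\binom{n_1}{r}x^re^{-xA}$ equals $\PP(\Bin(n_1,e^{-xs})=n_1-r)$ times the joint density of $r$ independent exponentials of rate $x$, each conditioned to be below $s$. The same holds for the women. So a set $\mathcal E$ of matchings, specified by $r$ and the multiset of label pairs, satisfies
\begin{multline*}
 \nu(\mathcal E)\le e^2\sqrt n\sum_{r\le n}\sum_{x\in\Gamma}
 \PP(\Bin(n_1,e^{-xs})=n_1-r)\\ \cdot\PP(\Bin(n_2,e^{-ys})=n_2-r)\cdot\EE_{x,y}[\mathbf 1_{\mathcal E}D].
\end{multline*}
Under $\EE_{x,y}$ the $a_i$ and $b_i$ are independent conditioned exponentials of rates $x$ and $y$. This proves the bound $n^3$.

If $r\le n/2$, then $A,B\ge sn/3$ and $D\le e^{-n}$. Discard these terms. By the Chernoff bound we may also discard all terms that violate
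\[
 |U_1-n_1e^{-xs}|\le(n_1e^{-xs}+\tau)/s\quad\text{or}\quad |U_2-n_2e^{-ys}|\le(n_2e^{-ys}+\tau)/s .
\]
Consider a remaining term, and by symmetry assume $y\ge x$. Then $y\ge\sqrt{r/n}>0.7$, so $U_2=O(ne^{-0.7s})$ and $xy=r/n=1-O(e^{-0.7s})$. Thus $y\ge1-O(e^{-0.7s})$, which gives $U_2=O(\tau)$, then $U_1=U_2+g=O(\tau)$, and then $x\ge1-O(1/s)$. It follows that $x,y=1+O(1/s)$ and
\[ x+y=2\sqrt{xy}+(\sqrt x-\sqrt y)^2=2+O(1/s^2). \]
Therefore $U_1U_2=\tau^2(1+O(1/s))$, which is (T1).

Under $\EE_{x,y}$, Hoeffding's inequality gives $A=n/x+O(n/s^2)=ny+O(n/s^2)$ with failure probability $\exp(-n^{\Omega(1)})$. Also $y=\frac1s\ln\frac{n}{\lambda_2(g)}+O(1/s^2)$. This and its mirror image give (T2). For large $s$, the sum in (T3) has mean below $7n$ and terms at most $2e^{0.7s}$, and the count in (T3) has mean above $n/20$. The Chernoff bound completes the proof. \qed
\end{proof}

Combining Lemma~\ref{lem:first} with~\eqref{eq:mecke} gives the following.

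\begin{corollary}\label{cor:plant}
Suppose that a property fails with probability $\exp(-n^{\Omega(1)})$ under $\PP_\mu$, uniformly over typical $\mu$. Then w.o.p.\ every stable matching of the submarket is typical and has the property.
\end{corollary}

\section{Lower Bound for ASM}

Let $g$ range over a grid of spacing $\delta\tau$ in $[-5\tau,\,h+5\tau]$. The submarket $H_g=G-S_g$ is obtained by deleting the first $h-g$ men if $g\le h$, and the first $g-h$ women otherwise. It has imbalance $g$, and $|S_g|\le(C+5)\tau$. Let $\mu_g$ be its man-optimal stable matching. Put $\kappa=(C+13)\tau$.

\subsection{Deviations from a stable matching}

Let $\mu$ be a stable matching of $H=H_g$. A \emph{deviation} from $\mu$ consists of a set $X$ of at most $\kappa$ agents and a matching in $H-X$ made of $N$ backward and $N'$ forward edges, subject to two conditions. To state them, let $I$ and $J$ be the men and women of its backward edges, and let $I'$ and $J'$ be the women and men of its forward edges. Thus the agents in $I\cup I'$ gain and those in $J\cup J'$ lose. Define new thresholds $a'_m,b'_w$ by giving these agents the labels of their new edges, and leaving all other thresholds unchanged. The conditions are:
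\begin{description}
\item[(D1)] $|J\setminus\mu(I)|\le\kappa$ and $|J'\setminus\mu(I')|\le\kappa$;
\item[(D2)] no edge $mw$ of $H-X$ has labels $a<a'_m$ and $b<b'_w$.
\end{description}

The next lemma says that a deviation cannot benefit many men and many women at once.

\begin{lemma}\label{lem:dev}
W.o.p., for every $g$, every deviation from $\mu_g$ satisfies the following.
\begin{enumerate}
\item[(a)] $NN'<s^4\tau n$.
\item[(b)] If $N\le s^8\tau$, then $I\cup J\cup X$ spans at most $6\kappa$ edges that belong neither to $\mu_g$ nor to the deviation. The same holds for $N'$ and $I'\cup J'\cup X$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Corollary~\ref{cor:plant}, it suffices to bound, under $\PP_\mu$, the expected number of violating deviations with labels at least $n^{-2}$.

There are at most $e^{\kappa s}$ sets of at most $\kappa$ agents. Since $|\mu(I)|\le|J|$, condition (D1) also gives $|\mu(I)\setminus J|\le\kappa$. So $I$ determines $J$ up to $e^{2\kappa s}$ choices, and likewise $I'$ determines $J'$.

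Fix $X,I,J,I',J'$. With all sums taken over $H-X$, put
\begin{gather*}
 A_0=\sum_m\min(a_m,a'_m),\qquad B_0=\sum_w\min(b_w,b'_w),\\
 \alpha=\sum_{m\in J'}(a'_m-a_m),\qquad \beta=\sum_{w\in J}(b'_w-b_w).
\end{gather*}
The part of the region in (D2) that planting has not already emptied has measure $((A_0+\alpha)(B_0+\beta)-A_0B_0)/n$. By the Mecke formula, the expected number of deviations on these sets is at most
\[
 \frac{N!\,N'!}{n^{N+N'}}\int\exp\Bigl(-\frac{\alpha B_0+\beta A_0+\alpha\beta}{n}\Bigr),
\]
where we integrate over the new thresholds. Extend the thresholds of the losers to infinity and integrate them out. The result is
\begin{equation}\label{eq:dev}
 \int\frac{N!}{A_0^N}\cdot\frac{N'!}{B_0^{N'}}\cdot\EE\,e^{-\alpha\beta/n}.
\end{equation}
The remaining integral is over the new thresholds of $I\cup I'$. In the expectation, $\alpha$ is a sum of $N'$ exponentials of rate $B_0/n$ and $\beta$ is a sum of $N$ exponentials of rate $A_0/n$, all independent.

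For fixed $X$, the quantity $A_0$ depends only on $I$ and its new thresholds. We claim that
\begin{equation}\label{eq:sum}
 \sum_I\int\frac{N!}{A_0^N}\prod_{m\in I}da'_m\le n^2 .
\end{equation}
Indeed, for $N\ge1$, the point $x\in\Gamma$ just above $N/A_0$ satisfies $N!/A_0^N\le e^2\sqrt n\,x^Ne^{-xA_0}$. For each fixed $x$,
\[
 \sum_I\int x^Ne^{-xA_0}\prod_{m\in I}da'_m\le\prod_{m\in H-X}\bigl(e^{-xa_m}+(1-e^{-xa_m})\bigr)=1 .
\]
Summing over $\Gamma$ proves~\eqref{eq:sum}. The same bound holds for $I'$. Hence the expected number of deviations of any given kind is at most $n^4e^{5\kappa s}$ times the largest value of $\EE e^{-\alpha\beta/n}$ for that kind.

For (a), note that both rates are at most $2s$. So $\PP(\alpha<N'/(8s))\le e^{-N'/2}$, and similarly for $\beta$. Thus
\[ \EE e^{-\alpha\beta/n}\le e^{-N/2}+e^{-N'/2}+e^{-NN'/(64s^2n)}. \]
If $NN'\ge s^4\tau n$, then $N,N'\ge s^4\tau$, and the right side is at most $3e^{-s^2\tau/64}$. This outweighs $n^4e^{5\kappa s}$.

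For (b), add the edges of a deviation and condition on (D2). The number of further edges inside $I\cup J\cup X$ is Poisson with mean at most $(N+\kappa)^2s^2/n\le4s^{18}e^{-s}\tau$. It exceeds $6\kappa$ with probability at most $e^{-5.5\kappa s}$. This factor multiplies~\eqref{eq:dev} and again outweighs $n^4e^{5\kappa s}$. \qed
\end{proof}

\subsection{Edges that can help a single agent}

Fix a stable matching $\mu$ of $H_g$. A \emph{trail} is a sequence of matched women in which each step goes from a woman, along one of her backward edges to a matched man, and on to his partner. The \emph{cost} of the step is the number of her backward edges to matched men that precede the one used.

Let $\Out(w)$ be the set of women reachable from $w$ by trails with at most $s^9$ steps (possibly none) and total cost at most $\sqrt s$. A trail is determined by its start and its sequence of costs. Hence
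\[ |\Out(w)|\le Q:=(s^9+1)^{\sqrt s+1}\le e^{s/10}. \]
We say that $w$ \emph{serves} a single man $m$ if $m$ has a neighbor in $\Out(w)$. A single man is \emph{light} if at most $s^3Q$ women serve him. He is \emph{sheltered} if he is light, has no neighbor in $S_g$, and is not served by any woman whose partner has a neighbor in $S_g$. Exchanging men with women, and backward with forward, defines the same notions for single women.

\begin{lemma}\label{lem:shelter}
W.o.p., for every $g$, all but $O(\tau/s)$ singles of $\mu_g$ are sheltered.
\end{lemma}

\begin{proof}
We treat the men. Under $\PP_\mu$, reveal all edges that are not incident to single men. This determines the sets $\Out(w)$. It also determines the women whose partners have a neighbor in $S_g$, and w.o.p.\ there are $O(s^2\tau)$ of them.

The edges of different single men are independent, and each such man is adjacent to a given woman with probability at most $s^2/n$. So the expected number of women serving him is at most $(s^2/n)\cdot nQ$, and he fails to be light with probability at most $1/s$. The other two requirements fail with probability $O(s^4Qe^{-s})$. Apply the Chernoff bound and Corollary~\ref{cor:plant}. \qed
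\end{proof}

Let $Z_g$ be the set of women who serve a light single man of $\mu_g$.

\begin{lemma}\label{lem:cross}
W.o.p., for all $g<g'$, at most $\tau/s$ single women of $\mu_{g'}$ are served, with respect to $\mu_{g'}$, by a man in $\mu_g(Z_g)$.
\end{lemma}

\begin{proof}
Fix a set $W$ of women of $H_{g'}$ and reveal all edges not incident to $W$. Run the man-proposing algorithm in $H_{g'}-W$, obtaining thresholds $a_m$. Then $W$ is the set of single women of $\mu_{g'}$ exactly when this run matches all its women and no edge between $W$ and a man $m$ of $H_{g'}$ has $a<a_m$. In that case the run returns $\mu_{g'}$. Condition on this event. The edges at $W$ then form a Poisson process on the remaining region.

By Proposition~\ref{prop:da}, each man of $H_g$ does at least as well in $\mu_g$ as in $\mu_{g'}$, so he never proposes to $W$ in $H_g$. Thus $\mu_g$ is the man-optimal stable matching of $H_g-W$, and the women of $W$ are single in it. They have no backward edges for $\mu_g$ and no edges to its single men. So the revealed edges determine $\mu_g$ and $Z_g$. They also determine the sets $\Out(m)$ for $\mu_{g'}$, which use only edges to matched women.

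By (T1) we may assume that $|W|=O(\tau)$ and $|Z_g|=O(\tau s^3Q)$. The union of the sets $\Out(m)$ over the men $m\in\mu_g(Z_g)$ matched in $\mu_{g'}$ has size $O(\tau s^3Q^2)$. The number of edges between this union and $W$ is Poisson with mean $O(\tau s^5Q^2e^{-s})$. It is at most $\tau/s$ w.o.p. \qed
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

Assume that every $\mu_g$ is typical and that the conclusions of Lemmas~\ref{lem:dev}--\ref{lem:cross} hold. The rest of the proof is deterministic. Let $\eta$ be a matching of $G$ with $k$ blocking edges. Since $\varphi$ is nonincreasing, we may assume that $\eta$ leaves exactly $u$ women single, and hence $u+h$ men. Since $\varphi\le2\tau$, and $\varphi(u)=0$ for $u\ge\tau$, we may also assume that $k\le2\tau$ and $u\le\tau$.

For each $g$ we turn $\eta$ into a deviation. Let $X$ consist of the agents of $H_g$ that are endpoints of blocking edges of $\eta$, $\eta$-partners of such endpoints, or $\eta$-partners of agents in $S_g$. Then $|X|\le4k+|S_g|\le\kappa$, and no edge of $\eta$ leaves $H_g-X$.

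\begin{clm}\label{clm:dev}
The set $X$, together with the forward and backward edges of $\eta$ in $H_g-X$, is a deviation from $\mu_g$. Every agent of $H_g$ who prefers $\eta$ to $\mu_g$ lies in $I\cup I'\cup X$.
\end{clm}

\begin{proof}
If an agent of $H_g-X$ prefers $\eta$, then that agent's $\eta$-edge lies in $H_g-X$. By the stability of $\mu_g$, it is backward for a man and forward for a woman. This proves the second assertion. It also shows that the new thresholds are at most those of $\eta$. So an edge violating (D2) would block $\eta$ and avoid $X$, which is impossible.

Let $w\in J$ with $\mu_g(w)\notin X$. She prefers $\mu_g$, and her $\mu_g$-edge does not block $\eta$. So $\mu_g(w)$ prefers $\eta$ and lies in $I$. This and its mirror image give (D1). \qed
\end{proof}

Write $N_g$ and $N'_g$ for the parameters of this deviation. Call $g$ \emph{low} if $N_g\le s^8\tau$, and \emph{high} if $N'_g\le s^8\tau$.

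\begin{clm}\label{clm:dich}
If $g<g'$ are consecutive grid points, then $g$ is low or $g'$ is high.
\end{clm}

\begin{proof}
We have $\ln(\lambda_2(g)/\lambda_2(g'))=\Omega(\delta)$. By (T2), the sum $A$ is larger for $\mu_{g'}$ than for $\mu_g$ by $\Omega(ns^{-3/2})$. Each man contributes at most $s$, and the two sets of men differ in $O(\tau)$ members. So at least $n/s^3$ men belong to both submarkets and prefer $\mu_g$ to $\mu_{g'}$.

Each of them prefers $\mu_g$ to $\eta$, or prefers $\eta$ to $\mu_{g'}$. In the first case his $\mu_g$-edge blocks $\eta$, or his $\mu_g$-partner prefers $\eta$. By Claim~\ref{clm:dev},
\[ n/s^3\le(k+N'_g+\kappa)+(N_{g'}+\kappa). \]
Thus $N'_g$ or $N_{g'}$ is at least $n/(3s^3)$. Now Lemma~\ref{lem:dev}(a) gives $N_g\le3s^7\tau$ or $N'_{g'}\le3s^7\tau$. \qed
\end{proof}

\begin{clm}\label{clm:rescue}
Let $g$ be low. All but $O(\delta\tau)$ of the men who are single in $\mu_g$ and matched in $\eta$ are sheltered and can be assigned distinct blocking edges of $\eta$, so that each assigned edge is a couple of $\mu_g$ whose woman serves the man. The mirror statement holds for women if $g$ is high.
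\end{clm}

\begin{proof}
Start at such a man $m_0$ and follow the alternating path $w_1=\eta(m_0)$, $m_1=\mu_g(w_1)$, $w_2=\eta(m_1)$, and so on. If $m_{i-1}$ prefers $\eta$ and $w_i\notin S_g$, then the $\eta$-edge $m_{i-1}w_i$ is backward, so $w_i$ is matched in $\mu_g$ and prefers $\mu_g$. Stop at the first $j$ for which either $m_j$ prefers $\mu_g$, or $m_j$ prefers $\eta$ and $w_{j+1}\in S_g$. In the first case the couple $m_jw_j$ blocks $\eta$. Different starting men lie in different components of $\mu_g\triangle\eta$, so their paths are disjoint.

The women $w_1,\dots,w_j$ lie in $J\cup X$. So the lengths $j$ sum to at most $s^8\tau+\kappa$, and only $O(\tau/s)$ paths have $j>s^9$.

Call a backward edge of $w_i$ \emph{skipped} if she prefers it to her $\eta$-edge. A skipped edge lies in neither $\mu_g$ nor $\eta$. If it does not block $\eta$, then its man prefers his $\eta$-edge to it, and it to his outcome in $\mu_g$, so he lies in $I\cup X$. By Lemma~\ref{lem:dev}(b), all paths together have at most $k+6\kappa$ skipped edges. Only $O(\delta\tau)$ paths have more than $\sqrt s$ of them.

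Discard both kinds of exceptional paths, and those whose starting man is not sheltered. On a remaining path $j\ge1$, because $m_0$ has no neighbor in $S_g$. The trail $w_j,\dots,w_1$ shows that $w_j$ serves $m_0$. Hence $m_j$ has no neighbor in $S_g$, so the path stopped for the first reason. Assign the blocking edge $m_jw_j$ to $m_0$. \qed
\end{proof}

By Claim~\ref{clm:rescue} and (T1), a low point satisfies $u+h+k\ge\lambda_1(g)-O(\delta\tau)$. As $\lambda_1(g)\ge g$ and $u+k\le3\tau$, no point $g\ge h+4\tau$ is low. Similarly, no point $g\le-4\tau$ is high. By Claim~\ref{clm:dich} the first grid point is therefore low. Consider the first grid point that is not low. Its predecessor $g$ is low, and by Claim~\ref{clm:dich} its successor $g'$ is high.

Apply Claim~\ref{clm:rescue} to the men at $g$ and to the women at $g'$. Suppose that an edge $mw$ is assigned both to a man and to a woman. Then $w\in Z_g$ and $m=\mu_g(w)$, and $m$ serves that woman with respect to $\mu_{g'}$. By Lemma~\ref{lem:cross} there are at most $\tau/s$ such edges. Let $k_1$ and $k_2$ count the edges assigned only to a man and only to a woman. Then $k_1+k_2\le k$, and
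\begin{align*}
 u+h+k_1&\ge\lambda_1(g)-O(\delta\tau),\\
 u+k_2&\ge\lambda_2(g')-O(\delta\tau)\ge\lambda_2(g)-O(\delta\tau).
\end{align*}
Since $\lambda_1(g)\lambda_2(g)=\tau^2$, the definition of $\varphi$ gives $\varphi(u)\le k+O(\delta\tau)$. This proves Theorem~\ref{thm:lower}. \qed

\section{Polynomial-Time Algorithm for ASM}

We use the parameters
\[
 K=\frac s{100},\quad \ell=\frac{e^{s/2}}{s^{3/5}},\quad L=\frac{e^{s/2}}{s^{1/5}},\quad R=s^4,\quad Y=\frac{\tau}{s^{1/6}},\quad z=\frac\tau{s^4}.
\]
Given $u$, put $\theta_1=\max\{\tau,u+h\}$ and $\theta_2=\tau^2/\theta_1$. If $\theta_2\le u$, let $\sigma=0$. Otherwise let $\sigma=h-\theta_1+\theta_2$; checking the two possible values of $\theta_1$ shows that
\begin{equation}\label{eq:sigma}
 0\le\sigma\le\theta_2-u\qquad\text{and}\qquad 2(\theta_2-u)-\sigma=\varphi(u).
\end{equation}
Let $S$ consist of the first $\max\{0,\sigma-\delta\tau\}$ men, whom we call \emph{newcomers}. If $h=0$, then $S$ is empty. Let $\mu$ be any stable matching of $G-S$. We give newcomers threshold $0$, so an edge of a newcomer is forward if its woman wants it and neutral otherwise. The word \emph{single} refers to agents of $G-S$. The notions below depend only on the preference lists, so the algorithm does not need the labels.

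A matched man or newcomer is \emph{regular} if he has at least two forward edges and the first two lead to matched women. A matched woman is regular if she has at least two backward edges and the first two lead to matched men. A couple is regular if both its members are.

A couple is an \emph{option} of a single man if its man is regular and the first backward edge of its woman leads to that single man. Options of single women are defined symmetrically. Every option is an irregular couple and belongs to exactly one single agent.

A \emph{forward walk} moves from a man, along his first forward edge, to the couple of the woman at its other end, and continues from the man of that couple. A \emph{backward walk} is defined symmetrically.

\medskip\noindent{\bf Phase I: Nets.}
For each single woman with at least $K$ options, start a backward walk from the woman of each of $K$ of her options. The walks are run one after another. A walk ends after $\ell$ steps, or earlier if it hits a couple that is irregular or was reached before. The new regular couples reached by her walks form her \emph{net}. All single women are declared \emph{free}.

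\medskip\noindent{\bf Phase II: Linking.}
An \emph{obstacle} is a couple that is irregular, was reached earlier in Phase~II, or lies on a path already chosen. A \emph{try} is a forward walk. It succeeds as soon as it reaches the net of a free woman. It fails if it first hits an obstacle or completes $L$ steps without success.

Process the regular newcomers, and then the single men who have an option, one at a time. The first try of a newcomer starts from himself. The first try of a single man starts from the man of one of his options. If the first try fails after passing through at least $R$ couples that were not obstacles, the first $R$ of them form his \emph{stem}. He then makes up to $R$ further tries, stopping at a success. The $i$th of these begins with the \emph{second} forward edge of the man in the $i$th couple of the stem. A man who has no stem, or whose tries all fail, is abandoned.

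A success yields a $\mu$-augmenting path in $G$. It runs from the man through his option (if he is single), the relevant part of his stem (if used), and the successful try. It then retraces the backward walk that was hit, and ends through that walk's option at the free woman. We choose this path and call its two ends \emph{linked}. The woman is no longer free. By construction, the chosen paths are vertex-disjoint. The phase ends when all men have been processed or $Y$ tries have failed.

\medskip\noindent{\bf Phase III: Completion.}
Let $\rho$ be the number of linked newcomers. If at least $U_2-u$ paths were chosen, augment $\mu$ along the first $\max\{U_2-u,\rho\}$ of them and return the result. Otherwise augment along all of them, and return the maximum matching given by Lemma~\ref{lem:complete} below.

\subsection{Analysis of Phases I and II}

\begin{lemma}\label{lem:link}
W.o.p.\ the following hold for all $u$ and all choices of $\mu$.
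\begin{enumerate}
\item[(a)] All but $O(z)$ single women and all but $O(z)$ newcomers are linked.
\item[(b)] If we augment along the first $t\ge\rho$ paths, then at most $2t-\rho+2Y$ edges block, apart from edges at unlinked newcomers.
\end{enumerate}
\end{lemma}

\begin{proof}
There are at most $2n$ choices of $S$. By Corollary~\ref{cor:plant} we may fix $S$ and work under $\PP_\mu$ for a typical $\mu$.

The forward, backward and neutral edges are then independent. The labels $a$ of the forward edges of a man $m$ form a Poisson process of rate $B/n$ on $(a_m,s]$, and each of these edges independently leads to woman $w$ with probability $b_w/B$. Backward edges behave symmetrically.

Reveal the labels $a$ of all forward edges and the labels $b$ of all backward edges. Reveal also which of these edges lead to singles, and to whom. This determines regularity and the options. Every step of a walk uses an edge whose destination is still hidden. So, given the past, a forward step lands on couple $i$ with probability $b_i/\sum_jb_j$, and a backward step does so with probability $a_i/\sum_ja_j$. Both sums run over couples and equal $n(1+O(1/s))$. Call $a_i+b_i$ the \emph{weight} of couple $i$.

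The \emph{size} of a regular couple is the label $a$ of its man's second forward edge plus the label $b$ of its woman's second backward edge. The size is at least the weight and at most $2s$. Put $\Lambda=\ln^2s$, and call the couple \emph{large} if its size exceeds $\Lambda$.

\begin{clm}\label{clm:reveal}
W.o.p., the irregular couples have total weight at most $\tau\ell$, the large couples have total weight at most $n/s^4$, at most $z$ newcomers are irregular, and on each side at most $z$ singles have fewer than $K$ options.
\end{clm}

\begin{proof}
A man with threshold $a$ is irregular with probability $O(e^{-0.7(s-a)})$. This covers both having fewer than two forward edges and the probability $O(se^{-s})$ that one of the first two leads to a single woman. Women are symmetric, and these events are independent. By (T3) and the Chernoff bound, $O(ne^{-0.7s})$ couples are irregular, each of weight at most $2s$. The bound for newcomers follows in the same way.

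By (T3), the couples with a label above $\Lambda/4$ have total weight $O(ne^{-\Lambda/8})$. Any other couple is large only if one of two Poisson processes has fewer than two points in a given interval of length $\Lambda/4$. This has probability $O(e^{-\Lambda/5})$, and the Chernoff bound applies again.

Finally, a couple with both labels in $[1,2]$ is an option of a given single with probability $(1+O(1/s))s/n$. So for $z$ fixed singles on one side, the total number of options is a sum of independent indicators with mean at least $zs/26$. It is below $zK$ with probability at most $e^{-zs/100}$. There are only $s^{O(z)}$ such sets of singles. \qed
\end{proof}

Fix revealed data satisfying Claim~\ref{clm:reveal}. The two phases make $O(\tau K\ell+\tau L)=O(\tau s\ell)$ steps, and each lands on a large couple with probability at most $2/s^4$. W.o.p.\ at most $\tau\ell/s^2$ steps do so. In that case
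\begin{equation}\label{eq:size}
 \text{any $r$ regular couples reached by walks have total size at most }\Lambda r+\tau\ell .
\end{equation}
In the estimates below we halt the process if~\eqref{eq:size} ever fails, so we may use it at every step.

Call a single woman \emph{rich} if the labels $b_i$ of the couples in her net sum to at least $K\ell/160$.

\begin{clm}\label{clm:rich}
W.o.p.\ all but $2z$ single women are rich.
\end{clm}

\begin{proof}
The couples that can interrupt a backward walk have total weight $O(\Lambda\tau s\ell)$. So a walk is interrupted with probability $O(\Lambda\tau s\ell^2/n)=O(\Lambda s^{-1/5})$. Each step lands on a couple with both labels in $[1,2]$ with probability at least $1/30$. Hence, given the past, each walk adds at least $\ell/40$ such couples to the net with probability at least $1/2$.

A woman is rich if $K/4$ of her walks do so. Thus a woman with $K$ options fails to be rich with conditional probability at most $e^{-K/16}$. The probability that $z$ such women fail is at most $s^{O(z)}e^{-zK/16}$. \qed
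\end{proof}

During Phase~II, let $j$ be $U_2-2z$ minus the number of successes so far. At least $j$ rich women are free.

\begin{clm}\label{clm:tries}
W.o.p.\ fewer than $Y$ tries fail while $j\ge z$, and at most $z$ men are abandoned for lack of a stem.
\end{clm}

\begin{proof}
The obstacles have total weight $O(\Lambda\tau L)$. So a step hits one with probability at most $\gamma/L$, where $\gamma=O(\Lambda\tau L^2/n)=O(\Lambda s^{-2/5})$. A step succeeds with probability at least $p_j=jK\ell/(200n)$, and $p_jL=\Omega(js^{1/5}/\tau)$. Hence a try succeeds with conditional probability at least
\[
 \sum_{i<L}(1-p_j-\gamma/L)^i\,p_j\ \ge\ (1-2\gamma)(1-e^{-p_jL}).
\]
Recall that $1/(1-e^{-x})\le1+1/x$. It follows that the numbers of failures at the different values $j\ge z$ are dominated by independent geometric variables $F_j$ with means
\[ f_j=O\bigl(\gamma+\tau/(js^{1/5})\bigr)\le s^4. \]
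Summing over $z\le j\le U_2$ gives $\sum_jf_j=O(\tau s^{-1/5}\ln s)\le Y/8$. For $\xi=1/(4s^4)$ we have $\EE e^{\xi F_j}\le e^{4\xi f_j}$. Therefore $\PP(\sum_jF_j\ge Y)\le e^{-\xi Y/2}$.

A first try hits an obstacle within $R$ steps with conditional probability at most $R\gamma/L\le e^{-s/3}$. The second assertion follows from the Chernoff bound. \qed
\end{proof}

We now prove (a). At most $Y/R\le z$ men exhaust their stems, so $O(z)$ men are abandoned or ineligible for processing.

Suppose that $S\neq\emptyset$. Then $G-S$ has imbalance $\theta_1-\theta_2+\delta\tau$. We have $\lambda_2(\theta_1-\theta_2)=\theta_2$, and $|\lambda_2'|\le1/2$ on $[0,\infty)$. So (T1) and~\eqref{eq:sigma} give
\[ U_2\ge\theta_2-\delta\tau/2-O(\tau/s)\ge|S|+3z. \]
Thus $j\ge z$ while newcomers are being processed. By Claim~\ref{clm:tries} the phase does not end during that time, so all but $O(z)$ newcomers are linked.

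If the phase ends with $Y$ failures, then $j<z$, and fewer than $3z$ women are free. Otherwise all men are processed, and only $O(z)$ single men and newcomers remain unlinked. Their number exceeds the number of free women by $h\ge0$. This proves (a).

For (b), we go through the kinds of edges.
\begin{itemize}
\item In each couple on a path, other than an option, at least one member gains. So the only edges of $\mu$ that block are the options used. There are $2t-\rho$ of these.
\item A woman who loses takes her first backward edge. So no backward edge blocks.
\item A man who loses, or a linked newcomer, takes his first forward edge, except where a path leaves a stem by a second forward edge. Each exception follows a failed try and passes over one forward edge. So at most $Y$ forward edges block, apart from those at unlinked newcomers.
\item Any other blocking edge $mw$ is neutral, and both $m$ and $w$ have raised their thresholds. Its labels lie below the new thresholds.
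\end{itemize}
Over all chosen paths together, \eqref{eq:size} shows that the raised thresholds sum to $O(\Lambda\tau L)$ for the men and to $O(\Lambda\tau\ell)$ for the women; options and newcomers contribute only $O(\tau s)$. The neutral edges have not been examined. So the number of edges of the last kind is bounded, for all $t$ at once, by a Poisson variable of mean $O(\Lambda^2\tau^2L\ell/n)=O(\tau\Lambda^2s^{-4/5})$. It is at most $Y$ w.o.p. \qed
\end{proof}

\subsection{Analysis of Phase III}\label{sec:complete}

We now return to the random market. W.h.p.\ it has the following properties.
\begin{description}
\item[(G1)] At most $z$ agents have degree below $d/2$.
\item[(G2)] Any $r\le n/100$ agents span at most $dr/40$ edges.
\item[(G3)] Any $n/400$ men and any $n/400$ women are joined by an edge.
\item[(G4)] Any $r\ge z$ agents are incident to at most $5dr$ edges.
\end{description}
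Property (G1) is a Chernoff bound on each side, as an agent has such a low degree with probability at most $e^{-d/8}$. The failure probabilities of (G2)--(G4) are at most
\[
 \sum_{r\le n/100}\Bigl(\frac{3en}r\Bigl(\frac{10er}n\Bigr)^{d/40}\Bigr)^r,\qquad
 8^ne^{-dn/400^2},\qquad
 \sum_{r\ge z}\Bigl(\frac{3en}r\,e^{-d}\Bigr)^r,
\]
and all three tend to $0$.

\begin{lemma}\label{lem:complete}
Assume (G1)--(G3). Given a matching that leaves $O(z)$ women unmatched, we can find in polynomial time a maximum matching that differs from it in $O(zs)$ edges.
\end{lemma}

\begin{proof}
Compute any maximum matching $M$. It also leaves $O(z)$ women unmatched. Let $X_0$ consist of these women, the agents of degree below $d/2$, and the $M$-partners of the latter. Start with $X=X_0$. While some agent outside $X$ has at least $d/4$ neighbors in $X$, add that agent and its $M$-partner, if any.

After $|X_0|\ge1$ such steps, $X$ would have at most $3|X_0|$ agents and span at least $d|X_0|/4$ edges, contrary to (G2). So the process ends with $|X|=O(z)$. The graph $G-X$ has minimum degree at least $d/4$. By (G2), any $r\le n/400$ agents on one side of $G-X$ have at least $2r$ neighbors in $G-X$. Also, no edge of $M$ leaves $X$, and $M$ matches every woman outside $X$. Hence $G-X$ has at least as many men as women.

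Restrict the given matching to $G-X$. Suppose that $i\ge1$ women of $G-X$, and hence at least $i$ men, are unmatched. Run an alternating breadth-first search from the unmatched men. Unless it finds an augmenting path, the set of men reached doubles in each round until it has $n/400$ members. The same holds for the search from the unmatched women. By (G3) there is an augmenting path of length $O(\log(2n/i))$.

Augment along shortest paths until all women of $G-X$ are matched. This changes $\sum_{i\le O(z)}O(\log(2n/i))=O(zs)$ edges. Finally, add the edges of $M$ inside $X$. The result matches every woman that $M$ matches, so it is maximum. \qed
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:alg} and~\ref{thm:main}}

The algorithm runs in polynomial time. Assume the conclusion of Lemma~\ref{lem:link}, the typicality of $\mu$, and (G1)--(G4). Then the output leaves at most $u$ women unmatched. By (G4), the unlinked newcomers are incident to $O(zd)$ edges. An edge can become blocking during completion only if one of its ends changes partner, so completion adds $O(zsd)=O(\tau/s)$ blocking edges. By Lemma~\ref{lem:link}(b), the output has at most
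\[ 2\max\{U_2-u,\rho\}-\rho+O(Y) \]
blocking edges.

If $\theta_2\le u$, then $\rho=0$ and $u(u+h)\ge\tau^2$. So $u\ge\lambda_2(h)\ge U_2-O(\tau/s)$, and the bound is $O(Y)$. Otherwise the imbalance of $G-S$ is at least $\theta_1-\theta_2$, so $U_2\le\theta_2+O(\tau/s)$. Also $\sigma-O(\delta\tau)\le\rho\le\sigma$. By~\eqref{eq:sigma} the bound is at most $\varphi(u)+O(Y)$, and $Y=O(\tau d^{-1/12})$.

If $h=0$, then $\mu$ is an arbitrary stable matching of $G$. The algorithm changes $O(\tau L+zs)$ of its edges, which is at most $ne^{-\sqrt d/2}$. This proves Theorem~\ref{thm:alg}.

For Theorem~\ref{thm:main}, let $h=0$. A stable matching leaves $U_2=\tau+O(\tau/s)$ women single by (T1). A maximum matching leaves $O(z)$ by Lemma~\ref{lem:link}(a). This gives the value of $T$. Gaining $t$ couples means leaving at most $u=U_2-t$ women single, and
\[ \varphi(u)=2\max\{0,\tau-u\}=2t+O(\tau/s). \]
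Theorems~\ref{thm:lower} and~\ref{thm:alg} complete the proof. \qed

\section{Conclusion}

We determined the trade-off between size and stability in sparse random markets up to a lower-order term, and showed that it can be attained in polynomial time. Our results are asymptotic, and we made no attempt to keep $d_0$ small. We end with some open questions.
\begin{itemize}
\item Our error term is additive, so it does not settle gains much smaller than $\tau$. A heuristic count suggests that the price of a couple drops from two blocking edges to one near $t=ne^{-4\sqrt d/3}$. We have not proved this.
\item For local search, how many more blocking edges are needed when $q$ is much smaller than $ne^{-\sqrt d/2}$?
\item What is the trade-off when the imbalance is much larger than $\tau$, when preferences are correlated, or when one side has capacities?
\end{itemize}

\begin{thebibliography}{99}
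\bibitem{ACO08} Achlioptas, D., Coja-Oghlan, A.: Algorithmic barriers from phase transitions. In: FOCS (2008)
\bibitem{AH26} Aguiar, V.H., Hong, D.: The attention cost of stable matching. arXiv:2609.09693 (2026)
\bibitem{BG25} Bertsimas, D., Gao, C.: Should we relax stability in matching markets? arXiv:2509.14475 (2025)
\bibitem{BMM10} Bir\'o, P., Manlove, D.F., Mittal, S.: Size versus stability in the marriage problem. Theor. Comput. Sci. 411 (2010)
\bibitem{BRR97} Blum, Y., Roth, A.E., Rothblum, U.G.: Vacancy chains and equilibration in senior-level labor markets. J. Econ. Theory 76 (1997)
\bibitem{CRS25} Chen, J., Roy, S., Simola, S.: FPT-approximability of stable matching problems. arXiv:2508.10129 (2025)
\bibitem{GS62} Gale, D., Shapley, L.S.: College admissions and the stability of marriage. Amer. Math. Monthly 69 (1962)
\bibitem{GS85} Gale, D., Sotomayor, M.: Some remarks on the stable matching problem. Discrete Appl. Math. 11 (1985)
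\bibitem{GM26} Glitzner, F., Manlove, D.: A minimax perspective on almost-stable matchings. arXiv:2601.14195 (2026)
\bibitem{GJRSZ20} Gupta, S., Jain, P., Roy, S., Saurabh, S., Zehavi, M.: On the (parameterized) complexity of almost stable marriage. arXiv:2005.08150 (2020)
\bibitem{HIM09} Hamada, K., Iwama, K., Miyazaki, S.: An improved approximation lower bound for finding almost stable maximum matchings. Inf. Process. Lett. 109 (2009)
\bibitem{KMQ} Kanoria, Y., Min, S., Qian, P.: The competition for partners in matching markets. arXiv:2006.14653
\bibitem{Knu76} Knuth, D.E.: Mariages stables et leurs relations avec d'autres probl\`emes combinatoires. Presses de l'Universit\'e de Montr\'eal (1976)
\bibitem{LP17} Last, G., Penrose, M.: Lectures on the Poisson Process. Cambridge University Press (2017)
\bibitem{LP09} Lennon, C., Pittel, B.: On the likely number of solutions for the stable marriage problem. Combin. Probab. Comput. 18 (2009)
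\bibitem{MW71} McVitie, D.G., Wilson, L.B.: The stable marriage problem. Commun. ACM 14 (1971)
\bibitem{Mot94} Motwani, R.: Average-case analysis of algorithms for matchings and related problems. J. ACM 41 (1994)
\bibitem{Pit92} Pittel, B.: On likely solutions of a stable marriage problem. Ann. Appl. Probab. 2 (1992)
\bibitem{Pit17} Pittel, B.: On random stable partitions. arXiv:1705.08340 (2017)
\bibitem{Pit24} Pittel, B.: On constrained matchings, stable under random preferences. arXiv:2406.10319 (2024)
\bibitem{PS24} Potukuchi, A., Singh, S.: Unbalanced random matching markets with partial preferences. arXiv:2402.09667 (2024)
\end{thebibliography}
\end{document}
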